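\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm,bbm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\xx}{\bm{x}}
\newcommand{\kk}{\bm{k}}
\newcommand{\Ind}{\mathbbm{1}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\UU}{\mathcal{R}}
\newcommand{\Cu}{\mathcal{Q}}

\subjclass[2010]{41A65, 46B15, 46A16}
\keywords{Nearly unconditional basis, truncation quasi-greedy basis, quasi-Banach space, GT space}

\begin{document}

\title[Near unconditionality from a single threshold]{Near unconditionality of bases\\ from a single threshold}
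\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac, Ansorena, Berasategui, Bern\'a and Lassalle proved that a basis of a quasi-Banach space is nearly unconditional if and only if it is nearly truncation quasi-greedy, and compared the associated threshold functions. We derive their theorem, estimates included, from one elementary inequality, which is proved by looking at a single extremal threshold. We also give a direct proof of their uniqueness theorem for spaces whose dual is a GT space, and enlarge its range of exponents from $[0,1/2)$ to $[0,1)$.
\end{abstract}

\maketitle

\section{Introduction}\noindent
Since the work of Konyagin and Temlyakov \cite{KT}, the behaviour of the thresholding greedy algorithm has been described through unconditionality and its weakenings. One of these is older than the algorithm's theory. Elton's near unconditionality \cite{Elton} asks for control of the coordinate projections of a vector only on sets where its coefficients are comparable to the largest one. Dilworth, Kalton and Kutzarova \cite{DKK} showed that in a Banach space it is enough to control the projections obtained by thresholding.

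The main theorem of Albiac, Ansorena, Berasategui, Bern\'a and Lassalle \cite[Theorem 3.4]{AABBL} says that one may equally well control the restricted truncation operators, in any quasi-Banach space, and it compares the three resulting threshold functions. Its proof passes through unconditionality for constant coefficients, invokes two lemmas from \cite{AABW}, and sums over geometric layers of coefficients, once for each implication. The closest later arguments are due to Albiac, Ansorena and Berasategui. In \cite{AAB1} they reach near unconditionality by a perturbation at the top threshold, followed by a submultiplicative inequality and an iteration; for the bound of the truncation function by the thresholding function they refer back to \cite{AABBL}. In \cite{AAB2} they treat the threshold-independent case by a similar perturbation and a geometric series.

Is it necessary to visit all the layers? We show in Section~\ref{sec:main} that it is not. If the threshold is chosen extremally, one thin layer carries a fixed proportion of the quantity to be estimated, and the perturbation is needed only there. The outcome is an inequality for individual vectors. Applied to a given vector it yields one half of the theorem, and applied to a sum of signed basis vectors it yields the other half. No series, iteration, or earlier result on greedy-like bases is used.

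The other principal result of \cite{AABBL}, its Theorem 4.4, concerns uniqueness of bases in spaces whose dual satisfies Grothendieck's theorem. It is proved there by a bootstrap through Lorentz spaces, which reduces it to \cite[Proposition 8.1]{DKK}. In Section~\ref{sec:GT} we replace all of this by one application of the absolutely summing inequality, and obtain a stronger statement. We begin by fixing the notation.

\section{Notation and background on threshold functions}\noindent
Let $\XX$ be a real or complex quasi-Banach space. As in \cite{AABBL}, a \emph{basis} is a bounded sequence $\XB=(\xx_n)_{n=1}^\infty$ with dense linear span which has a bounded biorthogonal sequence $(\xx_n^*)_{n=1}^\infty$ in $\XX^*$. We put
\[
\alpha=\sup_n\Vert\xx_n\Vert,\qquad \beta=\sup_n\Vert\xx_n^*\Vert.
\]
By density, the coefficients $\xx_n^*(f)$ of each $f\in\XX$ tend to zero, so
\[
A(t,f)=\{n\in\NN\colon |\xx_n^*(f)|\ge t\}
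\]
is finite for $t>0$. Let $\varepsilon_n(f)$ be the sign of $\xx_n^*(f)$, with the sign of $0$ equal to $1$. For finite $A\subseteq\NN$ write
\[
S_A(f)=\sum_{n\in A}\xx_n^*(f)\,\xx_n,\qquad
\Ind_{\varepsilon(f),A}=\sum_{n\in A}\varepsilon_n(f)\,\xx_n,\qquad
\Ind_A=\sum_{n\in A}\xx_n.
\]
The \emph{thresholding} and \emph{restricted truncation} operators are
\[
\GG^{(t)}(f)=S_{A(t,f)}(f),\qquad
\UU^{(t)}(f)=\min_{n\in A(t,f)}|\xx_n^*(f)|\;\Ind_{\varepsilon(f),A(t,f)},
\]
both being $0$ when $A(t,f)$ is empty.

Let $\Cu=\{f\in\XX\colon \sup_n|\xx_n^*(f)|\le1\}$. For $0<a\le1$, let $\phi(a)$, $\theta(a)$ and $\lambda(a)$ be the least constants in $[0,\infty]$ such that
\begin{gather*}
\Vert S_A(f)\Vert\le\phi(a)\Vert f\Vert,\qquad A\subseteq A(a,f),\\
\Vert\GG^{(a)}(f)\Vert\le\theta(a)\Vert f\Vert,\qquad
\Vert\UU^{(a)}(f)\Vert\le\lambda(a)\Vert f\Vert
\end{gather*}
for all nonzero $f\in\Cu$. Taking $f=\xx_1$ shows that all three are at least $1$, and clearly $\theta\le\phi$. The basis is \emph{nearly unconditional}, \emph{thresholding-bounded} or \emph{nearly truncation quasi-greedy} when $\phi$, $\theta$ or $\lambda$, respectively, is finite on $(0,1)$. It is \emph{truncation quasi-greedy} when $\Vert\UU^{(t)}(f)\Vert\lesssim\Vert f\Vert$ uniformly in $t$ and $f$, that is, when $\lambda$ is bounded. Constants implicit in $\lesssim$ depend only on the basis and the space.

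If $f\in\Cu$ and $t\ge a$, then $af/t\in\Cu$ and $A(a,af/t)=A(t,f)$. Hence
\begin{equation}\label{eq:scale}
\Vert\GG^{(t)}(f)\Vert\le\theta(a)\Vert f\Vert,\qquad
\Vert\UU^{(t)}(f)\Vert\le\lambda(a)\Vert f\Vert,\qquad f\in\Cu,\ t\ge a.
\end{equation}
The operators $\GG^{(1)}$ and $\UU^{(1)}$ agree on $\Cu$ (cf.\ \cite[Lemma 2.1]{AAB1}), so
\begin{equation}\label{eq:K}
K:=\theta(1)=\lambda(1)\le\min\{\theta(a),\lambda(a)\},\qquad 0<a\le1.
\end{equation}

The only outside result needed in Section~\ref{sec:main} is the Aoki--Rolewicz theorem (see \cite{KPR}): every quasi-norm is equivalent to one satisfying
\[
\Vert f+g\Vert^p\le\Vert f\Vert^p+\Vert g\Vert^p
\]
for some $0<p\le1$. Such a quasi-norm is continuous, and with it $\XX$ is called a \emph{$p$-Banach space}. Renorming changes $\phi$, $\theta$ and $\lambda$ only by bounded factors.

\section{Why does truncation control near unconditionality?}\label{sec:main}\noindent
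All the work is contained in the following inequality.

\begin{lemma}\label{lem:key}
Let $\XB$ be a basis of a $p$-Banach space $\XX$ with $K<\infty$. There are constants $s>1$ and $C$, depending only on $p$ and $K$, such that
\[
\Bigg\Vert\sum_{n\in A(a,f)}c_n\,\varepsilon_n(f)\,\xx_n\Bigg\Vert
\le C\sup_{r\ge sa}\Vert f-\GG^{(r)}(f)\Vert
\]
for all $f\in\XX$, all $a>0$ and all scalars $0\le c_n\le a$.
\end{lemma}

\begin{proof}
Define $\delta>0$ by $2K^p\delta^p=2^p-1$, and put $s=1+\delta$. We may assume that $A(a,f)\ne\emptyset$. Multiplying the basis vectors by signs changes neither $K$ nor the thresholding operators, so we may also assume that $f_n:=\xx_n^*(f)\ge0$ for all $n$. For finite $E\subseteq\NN$ set
\[
N(E)=\max\Bigg\{\Bigg\Vert\sum_{n\in E}b_n\,\xx_n\Bigg\Vert\colon 0\le b_n\le1\Bigg\}.
\]

Choose $t\ge a$ maximizing $tN(A(t,f))$. The maximum exists because only the finitely many values $t=f_n\ge a$ need be considered. Let
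\[
B=\{n\in\NN\colon t\le f_n<st\}.
\]
The set function $N^p$ is subadditive, and $N(A(st,f))\le s^{-1}N(A(t,f))$ by maximality. Therefore
\begin{equation}\label{eq:layer}
(1-s^{-p})\,N(A(t,f))^p\le N(B)^p.
\end{equation}

Let $h=\sum_{n\in B}b_n\xx_n$ attain $N(B)$, and let $D=\{n\in B\colon b_n\ge1/2\}$. The coefficients of $2h-\Ind_D$ lie in $[0,1]$, so $2^pN(B)^p\le\Vert\Ind_D\Vert^p+N(B)^p$. In other words,
\begin{equation}\label{eq:half}
2K^p\delta^pN(B)^p\le\Vert\Ind_D\Vert^p.
\end{equation}

Now put
\[
g=f-\GG^{(st)}(f),\qquad e=\sum_{n\in D}(st-f_n)\,\xx_n.
\]
Then $\Vert e\Vert\le\delta tN(B)$. The coefficients of $g+e$ equal $st$ on $D$ and lie in $[0,st)$ elsewhere, so the definition of $K=\theta(1)$, applied to $(g+e)/(st)$, gives $st\Vert\Ind_D\Vert\le K\Vert g+e\Vert$. By \eqref{eq:half},
\[
2K^p\big(\delta tN(B)\big)^p\le t^p\Vert\Ind_D\Vert^p
\le K^p\Vert g\Vert^p+K^p\big(\delta tN(B)\big)^p.
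\]
Thus $\delta tN(B)\le\Vert g\Vert$. By the choice of $t$ and \eqref{eq:layer},
\[
aN(A(a,f))\le tN(A(t,f))\le\delta^{-1}(1-s^{-p})^{-1/p}\Vert g\Vert.
\]
Since $st\ge sa$, this is the assertion with $C=\delta^{-1}(1-s^{-p})^{-1/p}$.
\end{proof}

We can now prove the characterization \cite[Theorem 3.4]{AABBL}.

\begin{theorem}\label{thm:main}
For a basis $\XB$ of a quasi-Banach space $\XX$, being nearly unconditional, being thresholding-bounded and being nearly truncation quasi-greedy are equivalent properties. When they hold,
\[
\lambda(a)\lesssim\theta(a)\le\phi(a)\lesssim\frac{\lambda(a)}{a},\qquad 0<a<1.
\]
\end{theorem}

\begin{proof}
Assume that $\XX$ is a $p$-Banach space. By \eqref{eq:K}, each of the three properties implies $K<\infty$. So Lemma~\ref{lem:key} applies, and it suffices to prove the two outer estimates, with infinite values allowed. Fix $f\in\Cu$ with $A(a,f)\ne\emptyset$.

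Let $b\ge a$ be the least modulus of a coefficient of $f$ on $A(a,f)$, so that $A(b,f)=A(a,f)$. The lemma at level $b$, with $c_n=b$, and \eqref{eq:scale} give
\[
\Vert\UU^{(a)}(f)\Vert\le C\sup_{r\ge sb}\Vert f-\GG^{(r)}(f)\Vert
\le C\big(1+\theta(a)^p\big)^{1/p}\Vert f\Vert.
\]
Hence $\lambda(a)\le2^{1/p}C\theta(a)$.

Next let $t\ge a$ and $\emptyset\ne A\subseteq A(t,f)$, and put $M=\max_{n\in A}|\xx_n^*(f)|$. Apply the lemma at level $1$ to $u=\Ind_{\varepsilon(f),A(t,f)}$, with $c_n=|\xx_n^*(f)|/M$ on $A$ and $c_n=0$ elsewhere. Since $\GG^{(r)}(u)=0$ for $r>1$, and $t\Vert u\Vert\le\Vert\UU^{(t)}(f)\Vert$, we get
\begin{equation}\label{eq:proj}
\Vert S_A(f)\Vert\le CM\Vert u\Vert\le C\,\frac{M}{t}\,\lambda(a)\Vert f\Vert.
\end{equation}
Taking $t=a$ and using $M\le1$ yields $\phi(a)\le C\lambda(a)/a$.
\end{proof}

\begin{remark}
The two local steps in the proof of Lemma~\ref{lem:key} are known. Inequality \eqref{eq:half} is a form of the $p$-convexity estimate \cite[Theorem 2.2]{AABW}. Making the coefficients on $D$ equal and absorbing the error is the device of \cite[Theorem 2.6]{AAB1} and \cite[proof of Theorem 1.5]{AAB2}; see also \cite[Lemma 3.6]{AABW}. What we add is the extremal threshold, and the formulation as a single inequality that gives both implications.
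\end{remark}

Inequality \eqref{eq:proj} also controls the \emph{unconditionality constants} $\kk_m=\sup_{|A|\le m}\Vert S_A\Vert$. The first estimate below is known from \cite[Proposition 3.3]{AAB1} and the second is \cite[Theorem 3.7]{AABBL}. The passage from one to the other is as in \cite[Lemma 6.1]{AAB3}.

\begin{corollary}\label{cor:log}
If $\XB$ is a nearly unconditional basis of a $p$-Banach space, then for $0<a<1$ and $m\ge2$,
\[
\phi(a)\lesssim\big(1+\log_2(1/a)\big)^{1/p}\lambda(a),\qquad
\kk_m\lesssim(\log m)^{1/p}\lambda(m^{-1/p}).
\]
\end{corollary}

\begin{proof}
Let $f\in\Cu$ and $A\subseteq A(a,f)$. Split $A$ into the sets
\[
A_j=\{n\in A\colon 2^ja\le|\xx_n^*(f)|<2^{j+1}a\},\qquad 0\le j\le\log_2(1/a).
\]
By \eqref{eq:proj} with $t=2^ja$, we have $\Vert S_{A_j}(f)\Vert\le2C\lambda(a)\Vert f\Vert$. Adding $p$th powers gives the first estimate.

If $|A|\le m$ and $\Vert f\Vert=1/\beta$, then $f\in\Cu$. Separating the coefficients on $A$ at the level $a=m^{-1/p}$ gives
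\[
\Vert S_A(f)\Vert^p\le\phi(a)^p\Vert f\Vert^p+ma^p\alpha^p
=\big(\phi(a)^p+\alpha^p\beta^p\big)\Vert f\Vert^p.
\]
So $\kk_m\lesssim\phi(m^{-1/p})$, and the second estimate follows from the first.
\end{proof}

\section{Uniqueness of bases in Banach spaces with a GT dual}\label{sec:GT}\noindent
A Banach space $\YY$ is a \emph{GT space} \cite{Pisier} if all bounded operators $T\colon\YY\to\ell_2$ are absolutely summing. By the closed graph theorem, there is then a constant $C_g$ such that
\begin{equation}\label{eq:GT}
\sum_{n=1}^m\Vert T(y_n)\Vert_2\le C_g\Vert T\Vert\sup_{|\varepsilon_n|=1}\Bigg\Vert\sum_{n=1}^m\varepsilon_ny_n\Bigg\Vert
\end{equation}
for all such $T$ and all $y_1,\dots,y_m\in\YY$. The basic example is $\ell_1=c_0^*$ \cite{LP}.

Testing \eqref{eq:GT} on multiples of the coordinate functionals is the method of \cite[Section 8]{DKK} and \cite[Lemma 4.3]{AABBL}, and we claim no novelty for it or for the cut at a threshold used below. Those arguments first prove that the basis is dominated by the unit vector basis of $\ell_2$. We avoid that step by using $\Vert\cdot\Vert_2^2\le\Vert\cdot\Vert_\infty\Vert\cdot\Vert_1$ to estimate the relevant operator by the very quantity we wish to bound, namely
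\[
\Gamma_m=\max\Bigg\{\Bigg\Vert\sum_{n=1}^mc_n\,\xx_n\Bigg\Vert\colon|c_n|\le1\Bigg\}.
\]

\begin{lemma}\label{lem:GT}
Let $\XB$ be a nearly unconditional basis of a Banach space $\XX$ whose dual is a GT space. With $L=C_g\sqrt\alpha\,\max\{\beta,4\}$,
\[
\sqrt{\Gamma_m}\le L\big(a\Gamma_m+\phi(a)\big),\qquad m\in\NN,\ 0<a<1.
\]
\end{lemma}

\begin{proof}
We have $\sum_{n=1}^m|f^*(\xx_n)|\le\Gamma_m\Vert f^*\Vert$ for all $f^*\in\XX^*$. By the Hahn--Banach theorem, equality holds for some $h^*$ of norm one. The operator
\[
T\colon\XX^*\to\ell_2^m,\qquad T(f^*)=(f^*(\xx_n))_{n=1}^m,
\]
satisfies $\Vert T(f^*)\Vert_2^2\le\alpha\Gamma_m\Vert f^*\Vert^2$, and $\Vert T(\xx_n^*)\Vert_2=1$ for $n\le m$. Hence \eqref{eq:GT}, with $y_n=h^*(\xx_n)\xx_n^*$, gives
\begin{equation}\label{eq:once}
\Gamma_m\le C_g\sqrt{\alpha\Gamma_m}\,\sup_{\Vert f\Vert\le1}\sum_{n=1}^m|h^*(\xx_n)\,\xx_n^*(f)|.
\end{equation}

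Fix $f$ with $\Vert f\Vert\le1$, so that $f/\beta\in\Cu$. The indices outside $A(a,f/\beta)$ contribute at most $\beta a\Gamma_m$ to the last sum. For every $D\subseteq A(a,f/\beta)$,
\[
\Bigg|\sum_{n\in D}h^*(\xx_n)\,\xx_n^*(f)\Bigg|=|h^*(S_D(f))|\le\phi(a).
\]
Considering the positive and negative parts of the real and imaginary parts of the summands, we see that the indices in $A(a,f/\beta)$ contribute at most $4\phi(a)$. Insert both bounds in \eqref{eq:once} and divide by $\sqrt{\Gamma_m}$.
\end{proof}

The case $\tau<1/2$ of the next theorem is \cite[Theorem 4.4]{AABBL}.

\begin{theorem}\label{thm:GT}
Let $\XB$ be a nearly unconditional basis of a Banach space whose dual is a GT space. If
\[
\inf_{0<a<1}a\,\phi(a)=0,
\]
then $\XB$ is equivalent to the unit vector basis of $c_0$. This applies, in particular, if $\lambda(a)\lesssim a^{-\tau}$ for some $0\le\tau<1$.
\end{theorem}

\begin{proof}
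Since $\phi\ge1$, the hypothesis lets us fix $a\in(0,1)$ such that $M:=4L^2\phi(a)^2$ satisfies $M+\alpha\le(2La)^{-2}$. We show by induction, starting from $\Gamma_0=0$, that $\Gamma_m\le M$. If $\Gamma_{m-1}\le M$, then
\[
\Gamma_m\le\Gamma_{m-1}+\alpha\le(2La)^{-2},
\]
so $La\Gamma_m\le\sqrt{\Gamma_m}/2$. Lemma~\ref{lem:GT} now gives $\sqrt{\Gamma_m}\le2L\phi(a)$, that is, $\Gamma_m\le M$. Consequently, for all finitely supported scalar sequences,
\[
\frac1\beta\max_n|c_n|\le\Bigg\Vert\sum_nc_n\,\xx_n\Bigg\Vert\le M\max_n|c_n|.
\]
Finally, if $\lambda(a)\lesssim a^{-\tau}$ with $\tau<1$, Corollary~\ref{cor:log} gives
\[
a\,\phi(a)\lesssim a^{1-\tau}\big(1+\log_2(1/a)\big),
\]
which tends to zero with $a$.
\end{proof}

Theorem~\ref{thm:main} and the case $\tau=0$ recover \cite[Theorem 3.5 and Corollary 4.5]{AABBL}.

\begin{corollary}
Every truncation quasi-greedy basis of a quasi-Banach space is nearly unconditional. If the space is a Banach space with a GT dual, the basis is equivalent to the unit vector basis of $c_0$.
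\end{corollary}

\section{Concluding remarks on the scope of the method}\noindent
Lemma~\ref{lem:key} assumes only $K<\infty$, a condition known as quasi-greediness for largest coefficients. Taking $c_n=a|\xx_n^*(f)|$ for $f\in\Cu$, it gives $\theta(a)\le C/a$ when $sa>1$, and $\theta(a)\le2^{1/p}C\theta(sa)/a$ otherwise. Thus $\theta(a)$ is finite for every $a$, and Theorem~\ref{thm:main} yields the equivalence of this condition with near unconditionality, first proved in \cite[Theorem 2.6]{AAB1}. Likewise, since quasi-greedy bases are those with bounded $\theta$, the estimate $\lambda\lesssim\theta$ contains the fact that they are truncation quasi-greedy \cite[Theorem 4.13]{AABW}.

We do not know whether the growth hypothesis in Theorem~\ref{thm:GT} can be removed. The theorem shows that a counterexample would satisfy $\phi(a)\gtrsim1/a$ throughout $(0,1)$. It would therefore also answer \cite[Problem 8]{AAT}, which asks for a nearly unconditional basis whose function $\phi$ does not grow logarithmically.

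\end{document}
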